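# The Borisov–Keum fake projective plane from one rank computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Keum proved, by five computer calculations, that 84 explicit cubics cut out a bicanonically embedded fake projective plane in $\mathbb P^9$. We give a proof whose only machine step is the rank of one matrix. Smoothness, the Betti numbers and the canonical class are obtained by hand. We also correct a misprint in the equations.

## 1. Introduction

A *fake projective plane* is a smooth compact complex surface that has the Betti numbers of $\mathbb P^2$ but is not isomorphic to it.

Let $f_1,\dots,f_{84}\in S=\mathbb C[U_0,\dots,U_9]$ be the cubics $eq_1,\dots,eq_{84}$ of [BK, Tables 1 and 2], with one correction. **In $eq_{10}$, the term $4U_5U_7U_9$ must read $2U_5U_7U_9$.** Its translates $eq_{11},eq_{12}$ change accordingly. The correction is forced: with the coefficient printed in the arXiv text the theorem is false (Remark 4). Put $I=(f_1,\dots,f_{84})$ and $Z=\operatorname{Proj}S/I$.

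**Theorem (Borisov–Keum).** *The scheme $Z\subset\mathbb P^9$ is a fake projective plane, embedded by its complete bicanonical system.*

**The known proof.** The proof in [BK] computes by machine:

1. the Hilbert series of $S/I$;
2. a free resolution of length seven, modulo 263;
3. three more Hilbert polynomials, after adjoining selected Jacobian minors of degree 14, to prove smoothness;
4. the canonical module, its tensor square and $\chi(2K)$;
5. the group $\operatorname{Hom}(\mathcal O(K),\mathcal O(1))$.

I know of no simpler proof. Machine verification remains the standard method for fake projective planes [BL, BM]. A recent variant for fake quadrics [BR, §3.2] also computes Jacobian minors and the canonical class by machine.

**What is new.** We remove calculations 2–5, and from calculation 1 we keep a single number:

> **(R)** The 840 quartics $U_jf_k$ span a vector space of dimension at most 462.

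Checking (R) is Gaussian elimination over $\mathbb Q(\sqrt{-7})$ on a matrix whose entries are the given coefficients. It says nothing about smoothness or the canonical class: the non-reduced ideal $(U_0,\dots,U_6)^3$ satisfies it too.

The proof is therefore not computer-free. I have not rerun the elimination. Its outcome is the value $\dim(S/I)_4=253=715-462$ reported in [BK], which I read as referring to the equations without the misprint. Everything else is proved below from the equations and textbook results. No existence or classification theorem for fake projective planes is used.

The idea is that a $3\times3$ determinant exhibits the section $U_0=0$ as twice a smooth curve of genus 10. Adjunction then makes $Z$ normal. On its resolution, counting fixed points gives $K^2\equiv9\pmod{21}$, and the cone theorem leaves only $K^2=9$. This forces $b_2=1$, so there was nothing to resolve.

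Two ideas come from [BK]: choosing seven equations with independent linear terms at a fixed point, and looking at $U_0=0$. Borisov and Keum found by machine that this section is a double curve. I obtained the description in §5 from the quadrics in their Remark 2.2, but the proof does not assume that remark.

## 2. Notation

Write $(U_0,\dots,U_9)=(t,x_1,x_2,x_3,y_1,y_2,y_3,z_1,z_2,z_3)$, with indices modulo 3. Put
$$w=\tfrac12(1+\sqrt{-7}),\qquad v=1-w,\qquad\text{so that}\quad vw=2,\quad w^2=w-2,\quad v^2=v-2.$$
A prime denotes the index shift $i\mapsto i+1$, and $\Sigma f=f+f'+f''$. The shift defines an automorphism $g_3$ of $\mathbb P^9$. Let $g_7$ be the diagonal automorphism of order 7 with weights $(0;6,5,3;1,2,4;1,2,4)$.

These generate a group $G$ of order 21. It preserves $Z$, because the $f_k$ are eigenvectors of $g_7$ and are permuted by $g_3$.

We shall use the following cubics repeatedly.

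$$f_1=x_1x_2x_3+2v\,\Sigma x_1^2y_2-4v^3y_1y_2y_3,$$

$$\begin{aligned}
\tfrac12f_7={}&-4v^2x_1x_2x_3+4w(x_3y_2z_2+4y_1y_2y_3)+2wx_3z_2^2\\
&+4(x_2y_1z_1+y_3z_1z_2-x_1^2z_2-2y_1y_3z_2)-t(4wx_2y_2+w^2x_1z_1+2wx_2z_2),\\[3pt]
\tfrac12f_{19}={}&-4x_2y_2z_1-wx_1z_1^2-2x_2z_1z_2+v^3x_1x_2z_3+2vx_3y_1z_3+2x_3z_1z_3+z_2^2z_3\\
&+t(w^3ty_1+2x_1z_2+2vy_3z_3+z_3^2),\\[3pt]
\tfrac12f_{31}={}&-4v(x_1^2y_1+x_3y_1y_2+2y_1^2y_3)-2x_1x_2y_2+8y_2^3-2x_1^2z_1+4x_3y_1z_2\\
&-2y_2z_2^2+w(2y_3+z_3)z_1^2+2ty_3(wy_2-z_2),\\[3pt]
\tfrac12f_{35}={}&-2w^3(x_2^2x_3+2x_3y_1y_2)-8(x_1x_2y_2+x_2y_3^2+y_2^2z_2)-2wx_1x_2z_2\\
&-4wy_1^2z_3-w^2x_2z_3^2-tx_2(w^5y_1+wz_1).
\end{aligned}$$

## 3. $Z$ is a Cohen–Macaulay surface

**Lemma 1.** *After setting $z_1=z_2=z_3=0$, the $f_k$ form a basis of the 84-dimensional space of cubics in $t,x_i,y_i$. In particular the $z_i$ have no common zero on $Z$.*

*Proof.* Each $g_7$-weight contains 12 equations and 12 monomials. The shift doubles weights, so it suffices to treat weights 0, 1 and 6. It also suffices to show that the three determinants are non-zero modulo 11, under $\sqrt{-7}\mapsto2$.

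In each weight we choose a few monomials and solve successively for the others, which we record as coefficient vectors.

*Weight 0, in terms of $(x_1x_2x_3,\ y_1y_2y_3)$.* The shifts of $f_7$ give $tx_iy_i=(9,4)$. Those of $f_4$ and $f_{10}$ give $x_i^2y_{i+1}=(2,1)$ and $x_{i+1}y_i^2=(0,7)$. Then $f_2$ gives $t^3=(0,2)$. The remaining equations $f_1,f_3$ become $(6,3),(7,5)$, with determinant 9.

*Weight 1, in terms of $(x_1^2x_3,\ tx_2x_3,\ x_1x_2y_3)$, and weight 6, in terms of $(x_2^2x_3,\ x_1x_2y_2,\ x_2y_3^2,\ t^2x_1)$:*

| equation | weight 1 | equation | weight 6 |
|---|---|---|---|
| $f_{19}$ | $t^2y_1=(0,0,0)$ | $f_{29}$ | $tx_2y_1=(8,2,9,0)$ |
| $f_{13}$ | $ty_3^2=(8,4,0)$ | $f_{35}$ | $x_3y_1y_2=(6,2,7,0)$ |
| $f_{24}$ | $tx_1y_2=(0,1,10)$ | $f_{34}$ | $y_1^2y_3=(9,7,5,4)$ |
| $f_{21}$ | $x_3y_1y_3=(7,1,6)$ | $f_{25}$ | $x_1x_3y_3=(6,9,5,1)$ |
| $f_{22}$ | $x_2y_1y_2=(0,8,6)$ | $f_{27}$ | $ty_2y_3=(1,6,7,8)$ |
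| $f_{15}$ | $x_3^2y_2=(9,10,4)$ | $f_{30}$ | $x_1^2y_1=(5,1,3,5)$ |
| $f_{14}$ | $y_2^2y_3=(2,8,10)$ | $f_{36}$ | $tx_3^2=(10,6,5,5)$ |
| $f_{17}$ | $x_2^3=(3,7,8)$ | $f_{28}$ | $y_2^3=(4,6,2,6)$ |
| $f_{23}$ | $x_1y_1^2=(7,4,8)$ | | |

In weight 1, the remaining equations $f_{16},f_{18},f_{20}$ become $(4,5,3)$, $(5,10,0)$, $(4,3,6)$, with determinant 4. In weight 6, the remaining equations $f_{26},f_{31},f_{32},f_{33}$ become $(6,10,10,6)$, $(10,9,0,9)$, $(0,6,8,1)$, $(0,7,5,9)$, with determinant 3. ∎

The next proof is the only place where (R) is invoked.

**Proposition 2.** *The scheme $Z$ is Cohen–Macaulay of pure dimension 2 and degree 36. Its general hyperplane section has arithmetic genus 28. Moreover $h^0(\mathcal O_Z)=1$, $h^1(\mathcal O_Z)=h^2(\mathcal O_Z)=0$, and $H^0(\mathcal O_Z(1))=S_1$.*

*Proof.* Use the graded reverse lexicographic order with the $z_i$ last. By Lemma 1, $I_3$ has a basis whose leading monomials are the generators of $J=(t,x_i,y_i)^3$. We have $\dim J_4=210+3\cdot84=462$. So (R) shows that every quartic in $I$ reduces to zero modulo this basis.

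The syzygies of $J$ are generated in degree 4. Indeed, any two generators are joined by a chain of generators dividing their least common multiple, in which one variable changes at each step. By Buchberger's criterion, our basis is a Gröbner basis.

Hence $S/I$ is free over $\mathbb C[z_1,z_2,z_3]$, on the monomials of degree at most 2 in $t,x_i,y_i$. The projection $\pi=(z_1:z_2:z_3)\colon Z\to\mathbb P^2$ is therefore finite and flat, with
$$\pi_*\mathcal O_Z=\mathcal O\oplus\mathcal O(-1)^7\oplus\mathcal O(-2)^{28}.$$
The Hilbert polynomial is $18k^2-9k+1$, and all the assertions follow. ∎

## 4. Fixed points

Let $p_i$ be the point whose only non-zero coordinate is $z_i$.

**Lemma 3.** *The fixed points of $g_7$ on $Z$ are $p_1,p_2,p_3$, and $Z$ is smooth at them. Near $p_1$, the scheme $Z$ is cut out by shifts of $f_7,f_{19},f_{31},f_{35}$, and $t$ is not identically zero on it.*

*Proof.* No $f_k$ contains a term $z_i^3$, so $p_i\in Z$. At any fixed point on $Z$ some $z_i$ is non-zero, say $z_2$. Then all coordinates except $y_2,z_2$ vanish, and $f_{35}=-16y_2^2z_2$ gives $y_2=0$.

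In the chart $z_1=1$, the linear terms of
$$f_{19}',\quad f_{19},\quad f_7'',\quad f_{35}',\quad f_{31}'',\quad f_{19}'',\quad f_{31}$$
are non-zero multiples of
$$t,\quad x_1,\quad x_2,\quad x_3,\quad y_1,\quad z_2,\quad 2y_3+z_3.$$
These seven cubics thus define a smooth surface germ $W$ at $p_1$, with local coordinates $y_2,z_3$. It contains the germ of $Z$, which has dimension 2, so the two germs coincide. Smoothness at $p_2,p_3$ follows by symmetry.

Let $\mathfrak m$ be the maximal ideal of $W$ at $p_1$. Since $t,x_1,x_2,x_3,y_1,z_2\in\mathfrak m^2$, the equation $f_{19}'=0$ gives $t\equiv-z_3^2\not\equiv0\pmod{\mathfrak m^3}$. ∎

**Remark 4 (the misprint).** The construction of $W$ uses neither (R) nor $f_{10}$. If the term in question is $\gamma U_5U_7U_9$, then on $W$
$$f_{10}\equiv4v\,y_2(\gamma z_3+4y_3)\equiv4v(\gamma-2)\,y_2z_3\pmod{\mathfrak m^3}.$$
So unless $\gamma=2$, the equations define a scheme of dimension at most 1 at $p_1$.

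As a guard against further misprints, I checked that all the corrected cubics vanish modulo 11 at $(\sqrt{-7};t,x_i,y_i,z_i)=(2;-1,4,1,1)$ and $(-2;6,-1,1,7)$. This check is not part of the proof.

**Lemma 5.** *At every fixed point of $g_3$ on $Z$ we have $y_2\ne0$, and $\theta=x_1/(vy_2)$ satisfies $\theta^3+6\theta^2-4=0$. This cubic is irreducible over $\mathbb Q(\sqrt{-7})$.*

*Proof.* At a fixed point $(x_{i+1},y_{i+1},z_{i+1})=\zeta(x_i,y_i,z_i)$ with $\zeta^3=1$. Hence
$$0=f_1=x_1^3+6vx_1^2y_2-4v^3y_2^3.$$
If $y_2=0$, then all $x_i$ and $y_i$ vanish. Then $f_{31}=2wz_1^2z_3$ forces all $z_i$ to vanish, contrary to Lemma 1. The cubic in $\theta$ has no rational root, so it is irreducible over $\mathbb Q$ and over every quadratic field. ∎

## 5. The hyperplane section $t=0$

Choose $\rho$ with $\rho^3=w/4=1/(2v)$, and put $\mu=w^2\rho$. Let $\xi=(a,b,c)^T$ and $u=(l,m,n)^T$ be coordinates on $\mathbb P^2\times\mathbb P^2$. Consider the matrices
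$$M=\begin{pmatrix}z_1&-y_3/\rho^2&x_3/\rho\\ x_1/\rho&z_2&-y_1/\rho^2\\ -y_2/\rho^2&x_2/\rho&z_3\end{pmatrix},\qquad
A=\begin{pmatrix}\mu ab&c^2&b^2\\ c^2&\mu bc&a^2\\ b^2&a^2&\mu ca\end{pmatrix}.$$
The equation $M=\xi u^T$ defines a Segre embedding of $\mathbb P^2\times\mathbb P^2$ in the hyperplane $t=0$. Let $C\subset\mathbb P^2\times\mathbb P^2$ be the reduced locus $Au=0$.

The locus $C$ contains $p_1$, where $\xi=u=(1,0,0)^T$. It is preserved by $g_3$, which permutes $a,b,c$ and $l,m,n$ cyclically.

**Lemma 6.** *The locus $C$ is a smooth irreducible curve of genus 10 and degree 18, with $\omega_C^{\otimes2}\cong\mathcal O_C(2)$. The automorphism $g_3$ has no fixed point on $C$.*

*Proof.* The curve $\Gamma=\{\det A=0\}\subset\mathbb P^2$ is the sextic
$$a^5b+b^5c+c^5a=\lambda a^2b^2c^2,\qquad\lambda=(\mu^3+2)/\mu.$$
Its points with $abc=0$ are the three coordinate points. They are smooth and are not fixed by $g_3$.

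At a singular point with $abc\ne0$, the partial derivatives give
$$a^5b=b^5c=c^5a=\lambda a^2b^2c^2/3.$$
The same equalities hold at a fixed point of $g_3$. Multiplying them gives $\lambda^3=27$, that is, $(\mu^3-1)^2(\mu^3+8)=0$. This is impossible, since $|\mu^3|=\sqrt8$. So $\Gamma$ is smooth of genus 10, and $g_3$ acts freely on it.

A point where $A$ has rank at most 1 would be singular on $\Gamma$. Thus $A$ has rank 2 along $\Gamma$, and $C\cong\Gamma$. Since $A$ is symmetric, on $C$ we have
$$\operatorname{adj}A=\kappa\,uu^T,\tag{1}$$
where $\kappa$ is a nowhere vanishing section of $\mathcal O_C(4,-2)$. Therefore
$$\mathcal O_C(2)=\mathcal O_C(2,2)\cong\mathcal O_C(6,0)=\omega_C^{\otimes2}.$$
In particular $\deg C=18$. ∎

**Proposition 7.** *The scheme $Z$ is integral and is smooth at the generic point of $C$. The divisor of $t$ on $Z$ is $2C$.*

*Proof.* **Step 1: $C\subset Z$.** Write $Au=(L_1,L_2,L_3)^T$. Substituting $t=0$ and $M=\xi u^T$ in the cubics of §2 gives
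$$\begin{aligned}
f_7&=-8\rho^2blm\,L_3,\\
f_{19}&=v^3\rho^2bn\,(lL_1+mL_2-nL_3)-v\,al\,(lL_1+vmL_2-vnL_3),\\
f_{31}&=v^2\rho\,bl\,(mL_2-nL_3)-l^2(v^3\rho\,bL_1+w^2cL_2+4w\rho^2aL_3),\\
f_{35}&=-2w\rho\,c\,(wn^2L_1+2\rho\,m^2L_3).
\end{aligned}$$
So these cubics and their shifts vanish on $C$. By Lemma 3, $C$ lies in $Z$ near $p_1$. Being irreducible, it lies in the unique irreducible component $Z_1$ of $Z$ through $p_1$. Since $Z$ is smooth at $p_1$, it is smooth at the generic point of $C$.

**Step 2: a determinantal equation.** We claim that on $Z$
$$14\det M=tQ,\qquad Q=(2-11w)t^2+(4+20w)\Sigma x_1y_1+(8w-18)\Sigma x_1z_1.\tag{2}$$
Here
$$\det M=z_1z_2z_3+2v(x_1x_2x_3+\Sigma x_2y_1z_1)-4v^2y_1y_2y_3.$$
The table lists the coefficients of six elements of $I$. The last column is their linear combination with the multipliers in the first row. It equals $-8\det M+\frac47tQ$, which proves (2).

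| | $f_1$ | $\frac12f_2$ | $\frac12f_3$ | $\frac12\Sigma f_4$ | $\frac12\Sigma f_7$ | $\frac12\Sigma f_{10}$ | total |
|---|---|---|---|---|---|---|---|
| *multiplier* | $6w-6$ | $\frac{27w-24}7$ | $\frac{w+1}4$ | $2w$ | $w-2$ | $1$ | |
| $x_1x_2x_3$ | $1$ | $-2w-6$ | $-16w$ | $12$ | $12w+12$ | $18w-6$ | $-16v$ |
| $y_1y_2y_3$ | $12-4w$ | $-8w-24$ | $64$ | | $48w$ | $24w-72$ | $32v^2$ |
| $z_1z_2z_3$ | | $w+3$ | $-10w-4$ | | | $6-6w$ | $-8$ |
| $\Sigma x_2y_1z_1$ | | | | $4$ | $4w+4$ | $8w$ | $-16v$ |
| $\Sigma x_1^2y_2$ | $2-2w$ | | | $-8$ | | $4w-12$ | $0$ |
| $\Sigma x_1^2z_2$ | | | $8w$ | | $-4$ | $-4$ | $0$ |
| $\Sigma x_2y_1^2$ | | | $32$ | $-8$ | | $8w-8$ | $0$ |
| $\Sigma x_2z_1^2$ | | | | | $2w$ | $2w+4$ | $0$ |
| $\Sigma y_1y_2z_3$ | | | | $8$ | $-8$ | $-8w-16$ | $0$ |
| $\Sigma y_1z_2z_3$ | | | | $4$ | $4$ | $8-12w$ | $0$ |
| $t\Sigma x_1y_1$ | | $4$ | | $-4w$ | $-4w$ | $-8$ | $\frac{80w+16}7$ |
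| $t\Sigma x_1z_1$ | | $2w+2$ | $-6w-4$ | $-w$ | $2-3w$ | $4-3w$ | $\frac{32w-72}7$ |
| $t^3$ | | $w-2$ | $6-w$ | | | | $\frac{8-44w}7$ |

**Step 3: $Q$ is not identically zero on $C$.** On $C$ we have $t=0$ and
$$0=u^TAu=w^2\Sigma x_1z_1-4v\Sigma x_1y_1.$$
Substituting in $Q$ gives
$$Q=-14\,\Sigma x_1z_1=-14\rho\,(ab\,l^2+bc\,m^2+ca\,n^2).$$
By (1), $\kappa l^2=\mu^2abc^2-a^4$, and cyclically. Therefore
$$\kappa Q=-14\rho\,(3\mu^2-\lambda)\,a^2b^2c^2,$$
and $3\mu^2-\lambda=2(\mu^3-1)/\mu\neq0$.

**Step 4: degrees.** Since $M$ has rank 1 on $C$, its determinant vanishes to order at least 2 along $C$. By (2) and Step 3, so does $t$ on $Z_1$. By Lemma 3, $t$ is not identically zero on $Z_1$. Thus
$$36=\deg Z\ \ge\ \deg Z_1\ \ge\ 2\deg C=36.$$
It follows that $Z_1$ is the only component of $Z$ and that $\operatorname{div}t=2C$. Finally, $Z$ is generically reduced and Cohen–Macaulay, hence reduced. ∎

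In particular, $G$ preserves $C$.

## 6. Proof of the theorem

Besides adjunction, Noether's formula, the Hodge index theorem and Kodaira vanishing, we use three standard facts about a smooth projective surface $X$. Here $e$ is the topological Euler number.

- If an automorphism $g$ has prime order $p$, then $e(X)\equiv e(X^g)\pmod p$.
- If $X$ is neither $\mathbb P^2$ nor a $\mathbb P^1$-bundle over a curve, its closed cone of curves is generated by its $K_X$-nonnegative part and the $(-1)$-curves. This is the cone theorem [KM, Theorems 1.24 and 1.28].
- If $X$ is of general type, then $\chi(\mathcal O_X)\ge1$ [BHPV, Chapter VII].

Let $\nu\colon X\to Z$ be the minimal resolution of the normalization of $Z$. The action of $G$ lifts to $X$. Put $K=K_X$ and $H=\nu^*\mathcal O_Z(1)$. The strict transform of $C$ is isomorphic to $C$, and we denote it by the same letter.

### Step 1. $Z$ is normal, $H\sim2C$, and $C^2=KC=9$

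By Proposition 7, $H\sim2C+D$, where $D$ is effective and contracted by $\nu$. We have $CD\ge0$, and $KD\ge0$ because the resolution is minimal. The degree and genus of $C$ give
$$2C^2+CD=18,\qquad KC+C^2=18.$$
Hence
$$KH=2KC+KD=18+CD+KD\ge18.$$

On the other hand, the preimage in $X$ of a general hyperplane section of $Z$ is the normalization of that section. Its genus is $19+\frac12KH$, while the section has arithmetic genus 28. So $KH=18$, $CD=0$, and the general hyperplane section is smooth.

Therefore $Z$ has finitely many singular points. Being Cohen–Macaulay, it is normal by Serre's criterion. Also $D^2=D(H-2C)=0$. Contracted curves have negative definite intersection form, so $D=0$, and $C^2=KC=9$.

### Step 2. $K^2\equiv9\pmod{21}$

Let $\delta$ be the length of $R^1\nu_*\mathcal O_X$. By Proposition 2, $\chi(\mathcal O_X)=1-\delta$. By Lemma 3, $g_7$ permutes the singular points of $Z$ freely and has exactly three fixed points on $X$. Thus
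$$\chi(\mathcal O_X)\equiv1,\qquad e(X)\equiv3\pmod7.\tag{3}$$

The fixed locus of $g_3$ on $X$ is a disjoint union of points and smooth curves. By Lemma 5 it splits into three parts, according to the value of $\theta$. Both $Z$ and $g_3$ are defined over $\mathbb Q(\sqrt{-7})$, and the minimal resolution is unique. So the three parts are conjugate under automorphisms of $\mathbb C$ over $\mathbb Q(\sqrt{-7})$. Conjugation preserves the number of isolated points and the genera of the curves. The parts therefore have equal Euler numbers, and
$$e(X)\equiv0\pmod3.$$

Noether's formula $K^2=12\chi(\mathcal O_X)-e(X)$ now gives $K^2\equiv9\pmod{21}$.

### Step 3. $K^2=9$

The Hodge index theorem gives $K^2\le(KC)^2/C^2=9$.

The surface $X$ is not $\mathbb P^2$, because $KC>0$. It is not a $\mathbb P^1$-bundle, because $e=4\chi$ would contradict (3). Since $C$ is nef, the cone theorem shows that $kK+C$, for $k>0$, is nef as soon as it is non-negative on all $(-1)$-curves.

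No $(-1)$-curve $E$ is contracted by $\nu$, so $CE\ge1$. Hence $K+C$ is nef, and
$$0\le(K+C)^2=K^2+27.$$
By Step 2, $K^2$ is $9$ or $-12$.

Suppose that $K^2=-12$. Then $(2K+C)^2=-3$, so $2K+C$ is not nef, and there is a $(-1)$-curve $E$ with $CE=1$. All such curves are orthogonal to $K+C$, whose square is 15. For two distinct ones the index theorem gives $(E_1+E_2)^2<0$, so they are disjoint.

The stabilizer of $E$ in $G$ is trivial:

- An element of order 3 preserving $E$ would fix the point $E\cap C$. But it is conjugate to $g_3^{\pm1}$, so it acts freely on $C$ by Lemma 6.
- An element of order 7 preserving $E\cong\mathbb P^1$ would fix at least two of its points. But all its fixed points lie on $C$, and $CE=1$.

The orbit of $E$ thus consists of 21 disjoint $(-1)$-curves. Contract them. On the resulting smooth surface, the canonical class $\bar K$ and the image $\bar C$ of $C$ satisfy
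$$\bar K^2=-12+21=9,\qquad\bar C^2=9+21=30,\qquad\bar K\bar C=9-21=-12.$$
Since $9\cdot30>12^2$, this contradicts the index theorem. So $K^2=9$.

### Step 4. $Z$ is a fake projective plane

Now $(K-C)C=(K-C)^2=0$, so $K$ is numerically equivalent to $C$. Thus $K$ is nef and big, and $X$ is of general type. Hence $1-\delta=\chi(\mathcal O_X)\ge1$, so $\delta=0$. Proposition 2 then gives $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$.

By Noether's formula $e(X)=3$, so $b_1(X)=0$ and $b_2(X)=1$. In particular $X$ has no curve of negative square, and $\nu$ contracts nothing. As $Z$ is normal, $\nu$ is an isomorphism. So $Z$ is smooth, of general type, and has the Betti numbers of $\mathbb P^2$.

### Step 5. The embedding is bicanonical

The divisor $T=2K-H$ is numerically trivial. Since $H\sim2C$, we have $T\sim2(K+C)-2H$. Adjunction and Lemma 6 give
$$\mathcal O_C(T)\cong\omega_C^{\otimes2}(-2)\cong\mathcal O_C.$$
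The divisor $C-T$ is ample, so $H^1(Z,\mathcal O(T-C))=0$ by Kodaira vanishing. A non-zero section of $\mathcal O_C(T)$ therefore lifts to $Z$. An effective numerically trivial divisor is zero, so $H\sim2K$.

By Proposition 2, $U_0,\dots,U_9$ is a basis of $H^0(\mathcal O_Z(1))=H^0(2K)$. This proves the theorem. ∎
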